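\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Confinement of two-dimensional Dirac particles]{A necessary and sufficient condition for the confinement of two-dimensional Dirac particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the massless Dirac operator on the plane with magnetic field $B$ and electric potential $V$. For fields with bounded logarithmic derivatives we prove that $H$ has discrete spectrum if and only if the distance from $|V|$ to the local Landau levels $\sqrt{2k|B|}$, $k\ge0$, tends to infinity. Sufficiency requires regularity of only one of the two fields. If the logarithmic derivatives vanish at infinity, we determine the essential spectrum of $H$ exactly. No restriction is placed on the size of $V^2/B$.
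\end{abstract}

\maketitle

\section{Introduction}

At low energies, electrons in graphene are modelled by the planar massless Dirac operator $H=D_A+V$, where $V$ is an electric potential and $B=\curl A$ is a magnetic field. A growing potential does not by itself confine these particles. A growing magnetic field leaves an infinitely degenerate eigenvalue at zero. Together, however, the two fields can produce a purely discrete spectrum.

Suzuki \cite{Su} obtained such a result when $V^2/(2|B|)$ stays below $1/4$ at infinity. Mehringer and Stockmeyer \cite[Theorem 1]{MS} proved discreteness for $V\in C^1$ and continuous $B$ satisfying
\begin{equation}\label{ms}
|V|\to\infty,\qquad \frac{\nabla V}{V}\to0,\qquad \limsup_{|x|\to\infty}\frac{V^2}{2|B|}<1 .
\end{equation}
They also found essential spectrum when $V^2/(2|B|)$ approaches a positive integer fast enough, and showed that $\sigma(H)=\R$ when this ratio tends to infinity slowly enough. See also the thesis \cite{Me2}, the paper \cite{Me1} on Pauli operators, and \cite{CG} for confinement by a mass term. As far as we know, \eqref{ms} is the best criterion of its kind. It says nothing about ratios which exceed $1$ or approach $1$ slowly.

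In this article we treat all ratios. If the fields are frozen at a point $x$ with $B(x)\ne0$, the spectrum consists of the \emph{local Landau levels} $V(x)\pm\sqrt{2k|B(x)|}$, $k\in\N_0$. Let $\varrho(x)$ be their distance from zero. Our results are roughly as follows; the precise statements are in Section \ref{s:main}.
\begin{itemize}
\item If $\varrho\to\infty$ and \emph{one} of $\nabla V/V$, $\nabla B/B$ is bounded, the spectrum is discrete (Theorem \ref{t1}). This contains the criterion \eqref{ms}.
\item If both quotients are bounded, the condition $\varrho\to\infty$ is also necessary (Theorem \ref{t3}).
\item If both quotients tend to zero, $\ess(H)$ is the set of limit points at infinity of the local Landau levels (Theorem \ref{t4}).
\end{itemize}
Descriptions of the essential spectrum by constant fields at infinity are classical for magnetic Schr\"odinger operators \cite{HM}, and local Landau levels govern the eigenvalue asymptotics in \cite{Iv}. The main difficulty here is the regime $V^2/|B|\to\infty$. There the fields may vary so much along a cyclotron orbit that the eigenfunctions of the frozen operator, which are used in \cite{MS}, are no longer approximate eigenfunctions of $H$. We handle this regime (Theorem \ref{t2}) with a trace identity suggested by the quantum Hall effect.

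For illustration, take $V=V_0|x|^t$ and $B=B_0|x|^s$ with $V_0,B_0,t>0$ and $s\ge0$. Then (Example \ref{e:power})
\begin{itemize}
\item[(a)] $\ess(H)=\emptyset$ if $t<s/2$, or if $t=s/2$ and $V_0^2/(2B_0)\notin\N$;
\item[(b)] $\ess(H)=\{0\}$ if $t=s/2$ and $V_0^2/(2B_0)\in\N$;
\item[(c)] $\ess(H)=\R$ if $t>s/2$.
\end{itemize}
Thus, for $t=s/2$, confinement is lost only at isolated values of the coupling constant. By \cite[Proposition 1]{MS} the spectrum is pure point when $t<s+1$. It is therefore dense pure point in the whole range $s/2<t<s+1$, of which \cite{MS} covers $s/2<t<(s+1)/2$.

\medskip
\noindent\emph{Plan of the paper.} Section \ref{s:main} contains the results. Section \ref{s:susy} derives spectral gaps from supersymmetry, and Section \ref{s:est} provides the estimates needed for Theorem \ref{t2}. The theorems are proved in Sections \ref{s:p1}--\ref{s:p34}. The appendices contain two counterexamples and two technical lemmas.

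\section{Main results}\label{s:main}

Throughout, $V,B\in C(\R^2,\R)$ and $A\in C(\R^2,\R^2)$, with $\partial_1A_2-\partial_2A_1=B$ as distributions. Put $\Pi=-\ri\nabla-A$ and
\[
D_A=\sigma_1\Pi_1+\sigma_2\Pi_2,\qquad H=D_A+V,
\]
where $\sigma_j$ are the Pauli matrices. Both operators are essentially self-adjoint on $C_0^\infty(\R^2,\C^2)$ \cite{Ch}, and we keep the same symbols for their closures. On a disc, or on the plane, any two vector potentials for $B$ are gauge equivalent.

Limits and the symbols $O$, $o$ refer to $|x|\to\infty$. A hypothesis on the gradient of a function means that the function is locally Lipschitz outside a compact set and that the bound holds almost everywhere there.

The spectrum of the operator with the constant fields $V(x)$, $B(x)$ is
\[
\Lambda(x)=\begin{cases}\{V(x)\pm\sqrt{2k|B(x)|}:k\in\N_0\},&B(x)\ne0,\\ \R,&B(x)=0.\end{cases}
\]
We set
\[
\varrho(x)=\dist(0,\Lambda(x)),\qquad
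\Lambda_\infty=\bigcap_{R>0}\overline{\bigcup_{|x|>R}\Lambda(x)} .
\]

\begin{theorem}\label{t1}
Let $W=|V|$ or $W=|B|^{1/2}$. Assume one of the following:
\begin{itemize}
\item[(i)] $\varrho\to\infty$ and $\nabla W=O(W)$;
\item[(ii)] $W\to\infty$, $\liminf\varrho/W>0$ and $\nabla W=o(W^2)$.
\end{itemize}
Then $\ess(H)=\emptyset$.
\end{theorem}

\begin{remark}
Under \eqref{ms} one has $\varrho\ge c|V|$ near infinity, so both (i) and (ii) hold with $W=|V|$. Theorem \ref{t1} admits every gap between consecutive levels. Part (i) lets $V^2/(2|B|)$ converge to an integer, and part (ii) admits superexponential growth. For $W=|B|^{1/2}$ nothing is assumed about $\nabla V$.
\end{remark}

\begin{remark}
Some regularity is indispensable: (ii) becomes false if $o(W^2)$ is replaced by $O(W^2)$, even when $V^2/(2B)\equiv3/4$. See Example \ref{e:A}.
\end{remark}

The next theorem excludes confinement when the electric potential dominates.

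\begin{theorem}\label{t2}
There is an absolute constant $C_*$ with the following property. Let $|V|\to\infty$ and $B=o(V^2)$, and suppose that for some $\alpha>0$
\[
|\nabla V|\le\alpha|V|,\qquad|\nabla B|\le\alpha|B|+\alpha^2|V|
\]
outside a compact set. Then $\ess(H)\cap[-C_*\alpha,C_*\alpha]\ne\emptyset$.
\end{theorem}

It leads to our two characterizations.

\begin{theorem}\label{t3}
Assume that
\begin{equation}\label{bigO}
\nabla V=O(1+|V|+|B|^{1/2}),\qquad\nabla B=O(1+|V|+|B|).
\end{equation}
Then $H$ has compact resolvent if and only if $\varrho\to\infty$.
\end{theorem}

\begin{theorem}\label{t4}
Assume that
\begin{equation}\label{smallo}
\nabla V=o(1+|V|+|B|^{1/2}),\qquad\nabla B=o(1+|V|+|B|).
\end{equation}
Then $\ess(H)=\Lambda_\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{t3} fails if the bound on $\nabla B$ is relaxed by a factor tending to infinity, however slowly (Example \ref{e:B}). We do not know whether $|V|$ may be replaced by $V^2$ in that bound. Note also that Theorems 3 and 4 of \cite{MS} impose their main hypotheses only along a sequence of points, so they are not special cases of ours.
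\end{remark}

\begin{example}\label{e:power}
The power laws of the introduction satisfy \eqref{smallo}. For $t<s/2$ we have $\varrho\to\infty$. For $t=s/2$ the local levels are $(V_0\pm\sqrt{2kB_0})|x|^t$. For $t>s/2$ and any $E\in\R$, the ratio $(V-E)^2/(2B)$ takes integer values arbitrarily far out, so $E\in\Lambda_\infty$. Theorem \ref{t4} now gives (a)--(c).
\end{example}

We write $K(y,r)$ for the disc of centre $y$ and radius $r$, and $x^\perp=(-x_2,x_1)$. The \emph{radial gauge at $y$} is $A(x)=(x-y)^\perp\int_0^1tB(y+t(x-y))\,dt$.

\section{Supersymmetry and gaps between Landau levels}\label{s:susy}

For a closed, densely defined operator $X$, the operator $\mathcal M(X)=\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$ is self-adjoint, and by \cite[Section 5.2]{Th}
\begin{equation}\label{susy}
\sigma(\mathcal M(X))\setminus\{0\}=\pm\sigma(|X|)\setminus\{0\}=\pm\sigma(|X^*|)\setminus\{0\}.
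\end{equation}
We have $D_A=\mathcal M(d)$, where $d$ and $d^*$ are the closures of $\Pi_1+\ri\Pi_2$ and $\Pi_1-\ri\Pi_2$ on $C_0^\infty$. The relation $[\Pi_1,\Pi_2]=\ri B$ gives, after mollifying $A$,
\begin{equation}\label{ccr}
\|d^*u\|^2=\|du\|^2+\sps{u}{2Bu},\qquad u\in C_0^\infty(\R^2).
\end{equation}
The idea of climbing the Landau levels with \eqref{susy} and \eqref{ccr} goes back to Iwatsuka's work on asymptotically constant fields \cite{Iw}. We need a weighted, quantitative version.

\begin{lemma}\label{l:ladder}
Let $U>0$ be Lipschitz, let $U$, $U^{-1}$ and $B>0$ be bounded, and put $\eta=\|\nabla U^{-1}\|_\infty$. Suppose that, for some $k\in\N_0$ and $0<\delta\le1$,
\[
\sqrt{2kB}\le(1-\delta)U,\qquad(1+\delta)U\le\sqrt{2(k+1)B}\qquad\text{on }\R^2 .
\]
Then $\|(D_A+U)\psi\|\ge(\delta-(k+2)\eta)\|U\psi\|$ for $\psi\in\mathcal D(D_A)$.
\end{lemma}

\begin{proof}
We may assume $(k+2)\eta<\delta$. By \eqref{ccr}, $d$ and $d^*$ have the same domain, and $U^{\pm1}$ preserve it. Put $X=dU^{-1}$ and $X'=d^*U^{-1}$. Then
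\[
\|X^*-X'\|\le\eta,\qquad|X'|^2=|X|^2+2B/U^2 .
\]
Let $b_-$ and $b_+$ be the infimum and supremum of $2B/U^2$. Then
\[
\sigma(|X'|^2)\subset\sigma(|X|^2)+[b_-,b_+],\qquad
\sqrt{b_-}\ge\frac1{\sqrt{k+1}}\ge\frac2{k+2}>2\eta .
\]
Let $\Sigma=\sigma(|X|)$ and $0<s\in\Sigma$. By \eqref{susy}, $s\in\sigma(|X^*|)$, so $s\ge\sqrt{b_-}-\eta>\eta$. As $\|\mathcal M(X^*)-\mathcal M(X')\|\le\eta$, the number $s$ lies within $\eta$ of a positive point of $\sigma(\mathcal M(X'))$, that is, of $\sigma(|X'|)$. Hence
\[
\big|s-\sqrt{s'^2+b}\big|\le\eta\quad\text{for some }s'\in\Sigma,\ b\in[b_-,b_+].
\]
The map $t\mapsto\sqrt{t^2+b}$ is increasing and $1$-Lipschitz on $[0,\infty)$. Induction on $j\in\N_0$ therefore shows that every $s\in\Sigma$ satisfies
\[
s\le\sqrt{jb_+}+j\eta\qquad\text{or}\qquad s\ge\sqrt{(j+1)b_-}-(j+1)\eta .
\]
For $j=k$ this yields $\dist(-1,\sigma(\mathcal M(X)))\ge\delta-(k+1)\eta$. Finally, $\|D_AU^{-1}-\mathcal M(X)\|\le\eta$ and $(D_A+U)\psi=(D_AU^{-1}+1)U\psi$.
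\end{proof}

\begin{lemma}\label{l:disc}
Let $K$ be a closed disc on which $V,B>0$ and $2kB<V^2<2(k+1)B$. Let $U=V$ or $U=\frac12(\sqrt k+\sqrt{k+1})\sqrt{2B}$, and assume that $U$ is Lipschitz on $K$. Then, for smooth $\psi$ supported in $K$,
\[
\|H\psi\|\ge\Big(\min_K\frac\varrho U-(k+2)\sup_K\frac{|\nabla U|}{U^2}\Big)\|U\psi\| .
\]
\end{lemma}

\begin{proof}
On $K$ we have $\sqrt{2kB}+\varrho\le V\le\sqrt{2(k+1)B}-\varrho$. Extend $U$ and $B$ from $K$ to $\R^2$ by composing them with the nearest point projection onto $K$. A vector potential of the extended field is gauge equivalent to $A$ on $K$. If $U=V$, apply Lemma \ref{l:ladder} with $\delta=\min_K\varrho/U$. In the other case apply it with $\delta=(\sqrt{k+1}-\sqrt k)/(\sqrt{k+1}+\sqrt k)$, and use $|V-U|\le\delta U-\varrho$.
\end{proof}

\section{Resolvent and commutator estimates}\label{s:est}

Theorem \ref{t2} will be reduced to a statement about a scalar operator. In this section $v>0$, $B$ and $A$ are locally Lipschitz, $\varepsilon>0$ is small, and we assume
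\begin{gather}
\beta:=v+|B|\le\varepsilon v^2,\qquad|\nabla v|\le\varepsilon v,\qquad|\nabla B|\le\varepsilon\beta\qquad\text{on }\R^2,\label{S1}\\
\int|(\Pi^2-v^2)u|^2dx\ge\int v^2|u|^2dx,\qquad u\in C_0^\infty(\{|x|>R_0\}).\label{S2}
\end{gather}
Norms and scalar products now refer to $\mathcal K=L^2(\R^2,v^2dx)$. We write $\|\cdot\|_{y,r}$ for the norm over $K(y,r)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $Y$ be the closure of $v^{-1}\Pi$ on $C_0^\infty$, and put
\[
L=Y^*Y=v^{-2}\Pi^2,\quad R(z)=(L-z)^{-1},\quad T=R(-1),\quad P=1_{[0,1)}(L).
\]
By elliptic regularity $\mathcal D(L)\subset H^2_{\rm loc}$. Our last assumption is that
\begin{equation}\label{S3}
1\text{ is not an eigenvalue of }L .
\end{equation}

The letters $C,c,\gamma$ denote positive \emph{absolute} constants, which may change from line to line. All statements hold for $\varepsilon$ below an absolute threshold. Constants $C'$ may depend on the fields, but not on $z$ or on the points considered. For $p\in\Z^2$, $1_p$ is the indicator of the unit square centred at $p$. For $|z|=1$, $z\ne1$, we put
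\[
\tau(x)=|z-1|+1/v(x)\le3 .
\]
We call a positive function $\Psi$ \emph{slow} if $|\nabla\Psi|\le\sqrt\varepsilon\,\Psi$. Examples are $v$, $\beta$, $\tau$ and $1+C'e^{-\varepsilon|x|}$. In the presence of a factor $e^{-\gamma|p-q|}$, a fixed product of powers of slow functions may be evaluated at $q$ instead of $p$, at the price of decreasing $\gamma$. We use this without comment.

Let $1/v(y)\le r\le1/\varepsilon$. Let $\chi$ be a standard cutoff, equal to $1$ on $K(y,r)$ and supported in $K(y,2r)$. Caccioppoli's inequality and the formula $[L,\chi]=-v^{-2}(2\ri\nabla\chi\cdot\Pi+\Delta\chi)$ give
\begin{equation}\label{cacc}
\|Yu\|_{y,2r}+rv(y)\|[L,\chi]u\|\le C\big(\|u\|_{y,3r}+\|Lu\|_{y,3r}\big),\qquad u\in\mathcal D(L).
\end{equation}
We begin with a bound of Combes--Thomas type \cite{CT}.

\begin{lemma}\label{l:ct}
There is a function $\Theta=1+C'e^{-\varepsilon|x|}$ such that, for $|z|=1$, $z\ne1$,
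\[
\|1_pR(z)1_q\|\le C\,\Theta(q)\,\tau(q)^{-1}e^{-\gamma|p-q|}.
\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal D(L)$, $h=(L-z)u$, $1\le r\le1/\varepsilon$ and $|y|>R_0+2r$. Since $L\ge0$, we have $|z-1|\,\|\chi u\|\le2\|(L-z)\chi u\|$. By \eqref{S2},
\[
\|\chi u\|\le Cv(y)\|(L-1)\chi u\|\le Cv(y)\|(L-z)\chi u\| .
\]
So $\tau(y)\|\chi u\|\le C\|(L-z)\chi u\|$. Using \eqref{cacc} and $\tau v\ge1$ we get
\[
\|u\|_{y,r}\le C\tau(y)^{-1}\|h\|_{y,3r}+Cr^{-1}\|u\|_{y,3r}.
\]
Let $m>0$ be bounded, with $|\nabla m|\le m/r$. Square the last inequality and integrate it against $m(y)^2dy$. If $r$ is a large absolute constant, the last term can be absorbed. With $K_0=K(0,R_0+3r)$ we obtain
\begin{equation}\label{weighted}
\|mu\|\le C\|m\tau^{-1}(L-z)u\|+C\|m1_{K_0}u\| .
\end{equation}
Truncation removes the requirement that $m$ be bounded.

Next we show that $\sup_z\|1_{K_0}R(z)1_{K_0}\|<\infty$. Otherwise there are $z_j\to1$ and $h_j\to0$, supported in $K_0$, such that $u_j=R(z_j)h_j$ satisfies $\|1_{K_0}u_j\|=1$. By \eqref{weighted} with $m=1$, both $u_j$ and $Lu_j$ are bounded. A weak limit point $u$ satisfies $Lu=u$, and $\|1_{K_0}u\|=1$ by Rellich's theorem. This contradicts \eqref{S3}.

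Now \eqref{weighted} with $m=e^{|x|/r}$ gives $\|mR(z)1_{K_0}\|\le C'$. Taking adjoints, $\|1_{K_0}R(z)1_q\|\le C'e^{-|q|/r}$. Finally, \eqref{weighted} with $m=e^{-|x-p|/r}$ gives
\[
\|1_pR(z)1_q\|\le C\tau(q)^{-1}e^{-|p-q|/r}+C'e^{-(|p|+|q|)/r}.
\]
The claim follows because $|p|+|q|\ge\frac12|p-q|+\frac12|q|$.
\end{proof}

The next lemma counts states locally. Part (b) has the size of a sharp Weyl remainder, although the coefficients are only Lipschitz.

\begin{lemma}\label{l:dos}
Let $p\in\Z^2$, $0<w\le1$ and $E_w=1_{[1-w,1+w]}(L)$. Then
\begin{itemize}
\item[(a)] $\|1_pT\|_2+\|1_pP\|_2+\|1_pYP\|_2\le Cv(p)$, and $\|1_pP\|_2\ge cv(p)$;
\item[(b)] $\|1_pE_w\|_2^2\le C\big(wv(p)^2+\beta(p)\big)$;
\item[(c)] $\|1_pR(z)\|_2\le C\Theta(p)\big(v(p)\beta(p)/\tau(p)\big)^{1/2}$ for $|z|=1$, $z\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Part (a).} By the diamagnetic inequality \cite{AHS}, the kernel of $(\Pi^2+\lambda)^{-1}$ is dominated by that of $(-\Delta+\lambda)^{-1}$ for $\lambda>0$. So, in $L^2(dx)$,
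\begin{equation}\label{dia}
\|1_\Omega(\Pi^2+\lambda)^{-1}\|_2^2\le|\Omega|/(4\pi\lambda).
\end{equation}
Take $\lambda=v(p)^2$ and the cutoff $\chi$ with $y=p$, $r=1$. By \eqref{cacc}, the map $(\Pi^2+\lambda)\chi T:\mathcal K\to L^2(dx)$ has norm at most $Cv(p)$. With \eqref{dia} this bounds $\|1_pT\|_2$, and hence $\|1_pP\|_2$. Summing the square of \eqref{cacc} over an orthonormal basis of $\operatorname{Ran}P$ bounds $\|1_pYP\|_2$.

For the lower bound take a bump function $u$ on a disc of radius $N/v(p)$ inside the square, in the radial gauge at its centre. Then $\|Yu\|\le C(N^{-1}+N\varepsilon)\|u\|\le\frac12\|u\|$ for a suitable absolute $N$. Since $P\ge1-L$, we get $\|Pu\|^2\ge\frac34\|u\|^2$. The square contains $cv(p)^2$ disjoint discs of this kind.

\emph{Part (b), first step.} We claim that there is an absolute $c_0\in(0,1)$ with the following property. If $0<\omega\le1/8$ and $0<r\le c_0v(y)/\beta(y)$, then there is an orthogonal projection $\Gamma$ of rank at most $C\omega v(y)^2r^2$ such that
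\begin{equation}\label{rank}
\|u\|^2\le\|\Gamma u\|^2+\omega^{-2}\|(L-1)u\|^2
\end{equation}
for all $u\in H^2$ supported in $K(y,r)$.

Take $y=0$ and the radial gauge. Consider the Dirichlet realization of $L$ on $K(0,\rho)$, where $\rho\le2r$. Let $n_+(\rho)$ count its eigenvalues in $[0,1+\omega]$, and $n_-(\rho)$ those in $[0,1-\omega)$. Put $s=1+8\omega\ge e^{4\omega}$. For $|x|\le2r$ and small $c_0$,
\[
|sA(sx)-A(x)|=|x|\,\Big|\int_1^stB(tx)\,dt\Big|\le\frac\omega2v(x),\qquad v(sx)\ge e^{-\omega}v(x).
\]
For $u\in H_0^1(K(0,\rho))$ the dilated function $u_s=u(\cdot/s)$ therefore satisfies
\[
\|Yu_s\|\le\|Yu\|+\tfrac\omega2\|u\|,\qquad\|u_s\|\ge e^{3\omega}\|u\| .
\]
If $\|Yu\|^2\le(1+\omega)\|u\|^2$, then $\|Yu_s\|^2\le e^{-4\omega}\|u_s\|^2$. As $e^{-4\omega}<1-\omega$, the min-max principle gives $n_+(\rho)\le n_-(s\rho)$.

The interval $[r,2r]$ contains at least $c/\omega$ radii $\rho_j=s^jr$, and telescoping yields
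\[
\sum_j\big(n_+(\rho_j)-n_-(\rho_j)\big)\le n_+(2r)\le Cv(0)^2r^2 .
\]
The last bound follows from \eqref{dia} with $\lambda=v(0)^2$. Indeed, by Jensen's inequality the form of $(\Pi^2+\lambda)^{-2}$ in $L^2(dx)$ is at least $c\lambda^{-2}$ on the span of the eigenfunctions counted by $n_+(2r)$. So for some $j$ there are at most $C\omega v(0)^2r^2$ Dirichlet eigenvalues in $[1-\omega,1+\omega]$ on $K(0,\rho_j)$. Their spectral projection $\Gamma$ satisfies \eqref{rank}.

\emph{Part (b), second step.} Let $N$ be a large absolute constant. By (a) we may assume $w\le1/(16N)$. Put
\[
\omega(y)=w+\frac{2\beta(y)}{c_0v(y)^2},\qquad r(y)=\frac1{v(y)\omega(y)},\qquad n(y,r)=\|1_{K(y,r)}E_w\|_2^2 .
\]
Then $N\omega\le1/8$ for small $\varepsilon$, and $1/v\le r\le c_0v/(2\beta)\le1$. From \eqref{cacc} we get
\[
\|(L-1)\chi E_w\|_2^2\le C\omega(y)^2\,n(y,3r(y)).
\]
Apply \eqref{rank}, with parameters $N\omega(y)$ and $2r(y)$, to the vectors $\chi E_we_i$, where $(e_i)$ is an orthonormal basis. Summing over $i$ gives
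\[
n(y,r(y))\le CN/\omega(y)+CN^{-2}\,n(y,3r(y)).
\]
The disc $K(y,3r(y))$ is covered by $C$ discs $K(y',r(y'))$ with $|y'-y|\le3$. Hence, once $N$ is fixed large enough, the function $\Phi(y)=\omega(y)n(y,r(y))$ satisfies
\[
\Phi(y)\le C+\tfrac12\sup_{|y'-y|\le3}\Phi(y').
\]
By (a), $\Phi\le Cv^2\le C'e^{2\varepsilon|y|}$, so iteration gives $\Phi\le C$. Covering the unit square by $Cr(p)^{-2}$ discs we find $\|1_pE_w\|_2^2\le Cv(p)^2\omega(p)$. This is (b).

\emph{Part (c).} Let $0<t\le3$. Apply (b) to dyadic spectral windows around $1$, and (a) to the spectrum above $2$. This gives
\[
\|1_qR(1+\ri t)\|_2^2\le C\big(v(q)^2/t+\beta(q)/t^2\big).
\]
Take $t=\tau(p)$ and $z'=1+\ri t$. By the resolvent identity,
\[
\|1_pR(z)\|_2\le\|1_pR(z')\|_2+2\tau(p)\sum_q\|1_pR(z)1_q\|\,\|1_qR(z')\|_2 .
\]
Now use Lemma \ref{l:ct} and $v^2/\tau+\beta/\tau^2\le2v\beta/\tau$.
\end{proof}

Let $\theta$ be real and locally Lipschitz. With a real $f\in C_0^\infty(\R^2)$ we associate
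\begin{equation}\label{F}
F=f+\xi\cdot\Pi,\qquad\xi=\theta\,(\nabla f)^\perp .
\end{equation}
Its formal adjoint in $\mathcal K$ is $F^\dagger=F-\ri v^{-2}\dv(v^2\xi)$. By Lemma \ref{l:dos}(a), the operators $FP$ and $PF:=(F^\dagger P)^*$ are Hilbert--Schmidt. Put $P^\perp=1-P$.

\begin{lemma}\label{l:comm}
Let $\kappa=|1-B\theta|\,|\nabla f|+v|\nabla\xi|+\varepsilon v|\xi|$ and $\kappa_n=\|1_n\kappa\|_\infty$. Then
\[
\|1_pP^\perp FP\|_2+\|PFP^\perp1_p\|_2\le C\sum_{n\in\Z^2}e^{-\gamma|p-n|}\,\Theta(n)^4\beta(n)^{1/2}\kappa_n .
\]
\end{lemma}

\begin{proof}
For $u,u'\in\mathcal D(L)$ put $\mathfrak c(u,u')=\sps{Lu}{Fu'}-\sps{F^\dagger u}{Lu'}$. We have
\begin{gather*}
[\Pi_j,F]=-\ri(1-B\theta)\partial_jf-\ri(\partial_j\xi)\cdot\Pi,\\
\int\big(\overline{\Pi_ju}\,F\Pi_ju'-\overline{F\Pi_ju}\,\Pi_ju'\big)dx=\ri\int(\dv\xi)\,\overline{\Pi_ju}\,\Pi_ju'\,dx .
\end{gather*}
Since also $|F-F^\dagger|\le C\kappa/v$, it follows that
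\[
|\mathfrak c(u,u')|\le C\int\frac\kappa v\,\big(|u|+|Yu|\big)\big(|u'|+|Yu'|+|Lu'|\big)\,v^2dx .
\]
Define a bounded operator $Z$ by $\sps h{Zh'}=\mathfrak c(Th,Th')$. Lemma \ref{l:ct} with $z=-1$, together with \eqref{cacc}, gives
\[
\|1_qZ1_{q'}\|\le C\sum_ne^{-\gamma|q-n|-\gamma|n-q'|}\,\Theta(n)^2\kappa_n/v(n).
\]
Let $S(z)=(L+1)R(z)=1+(z+1)R(z)$. For $h,h'\in C_0^\infty$,
\[
\sps{F^\dagger h}{R(z)h'}-\sps h{R(z)Fh'}=\mathfrak c\big(R(\bar z)h,R(z)h'\big)=\sps h{S(z)ZS(z)h'}.
\]
Integrate $-R(z)/(2\pi\ri)$ over the arc $\{|z|=1,\ |z-1|>\delta\}$. The result is a function of $L$ bounded by $1$, and by \eqref{S3} it converges strongly to $P$ as $\delta\to0$. Thus
\[
FP-PF=-\frac1{2\pi\ri}\oint_{|z|=1}S(z)ZS(z)\,dz .
\]
The integrand is uniformly bounded, because $S(z)$ obeys the bound of Lemma \ref{l:ct}, $\tau^{-1}\le v$, and $\kappa$ has compact support.

By Lemma \ref{l:dos}(a) and (c), $\|1_qS(z)P\|_2\le C\big(\Theta\sqrt{v\beta/\tau}\big)(q)$. Therefore
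\begin{align*}
\|1_pS(z)ZS(z)P\|_2&\le\sum_{q,q'}\|1_pS(z)1_q\|\,\|1_qZ1_{q'}\|\,\|1_{q'}S(z)P\|_2\\
&\le C\sum_ne^{-\gamma|p-n|}\big(\Theta^4\beta^{1/2}v^{-1/2}\tau^{-3/2}\big)(n)\,\kappa_n .
\end{align*}
Since $\oint\tau^{-3/2}|dz|\le Cv^{1/2}$ and $(FP-PF)P=P^\perp FP$, the first term is bounded as claimed. For the second use $P(FP-PF)=-PFP^\perp$, and put the Hilbert--Schmidt norm on the left factor.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:p1}

Suppose that $\varrho>0$ outside a disc. There $V\ne0$, $B\ne0$ and $V^2/(2|B|)\notin\N$. The exterior of a disc is connected, so $V$ and $B$ have constant signs and $2k|B|<V^2<2(k+1)|B|$ for one fixed $k\in\N_0$. Conjugation by $\sigma_3$ turns $H$ into $-(D_A-V)$, and the antiunitary map $\psi\mapsto\sigma_2\bar\psi$ turns it into $D_{-A}+V$. We may thus assume $V,B>0$ near infinity. Lemma \ref{l:disc} then applies on all distant discs, with $U$ a constant multiple of $W$.

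Fix a real $\phi\in C_0^\infty(K(0,1))$ with $\int\phi^2=1$, and let $\phi_y=r^{-1}\phi((\cdot-y)/r)$. In $L^2(\R^2,\C^2)$ we have the localization formula
\begin{equation}\label{ims}
\int\|H\phi_y\psi\|^2dy=\|H\psi\|^2+r^{-2}\|\nabla\phi\|^2\|\psi\|^2,\qquad\psi\in C_0^\infty(\R^2,\C^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) Suppose that $\varrho\ge g>0$ and $|\nabla W|\le\alpha W$ outside a compact set. Take $r=1/(3\alpha)$. On a distant disc of radius $r$ we have $\max U\le2\min U$. So, if $\psi$ is supported far out, Lemma \ref{l:disc} gives $\|H\phi_y\psi\|\ge(g/2-(k+2)\alpha)\|\phi_y\psi\|$ for all $y$. By \eqref{ims} and Lemma \ref{l:persson},
\begin{equation}\label{gap}
\dist(0,\ess(H))\ge g/2-\big(k+2+3\|\nabla\phi\|\big)\alpha .
\end{equation}
Under (i) we may let $g\to\infty$ with $k$ and $\alpha$ fixed.

(ii) Take $r=1$. There is $\delta>0$ such that Lemma \ref{l:disc} gives $\|H\phi_y\psi\|\ge\delta\|W\phi_y\psi\|$ for $\psi$ supported far out. Then $\|H\psi\|^2\ge\delta^2\|W\psi\|^2-C\|\psi\|^2$ by \eqref{ims}. Since $W\to\infty$, Lemma \ref{l:persson} completes the proof.
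\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s:p2}

We first describe the idea. In a spectral gap the Hall conductance can be computed from two switch functions, and it does not depend on where their steps cross \cite{ASS,EGS}. If positions are replaced by guiding centres \cite{KMH}, one expects it to be the density of particles divided by $B$, which is of order $v^2/B$. A gap should therefore be incompatible with $v^2/|B|\to\infty$. For $\theta=1/B$ the operator \eqref{F} is $f$ evaluated at the guiding centre, to first order. The proof below uses no result about the Hall conductance.

We keep the setting of Section \ref{s:est} and put
\[
M=\varepsilon^{-1/4},\qquad\ell=M^2=\varepsilon^{-1/2}.
\]

\begin{lemma}\label{l:key}
Assume \eqref{S1}--\eqref{S3}. Let $\theta$ be real and locally Lipschitz, with $\theta\ne0$ and $|\nabla\theta|\le|\theta|/\ell$ outside a compact set. Let $\Psi$ be slow and satisfy
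\[
|1-B\theta|+v|\nabla\theta|+v|\theta|/\ell\le\Psi\qquad\text{on }\R^2 .
\]
If $|a|$ is sufficiently large and $B\theta\le3/2$ on $K(a,2\ell)$, then
\begin{equation}\label{key}
(v^2|\theta|)(a)\le C\big(\beta\Psi^2+v^3\theta^2/\ell\big)(a)+C',
\end{equation}
where $C$ is absolute and $C'$ does not depend on $a$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $h$ with $h=0$ on $(-\infty,-1]$, $h=1$ on $[1,\infty)$ and $h'>0$ on $(-1,1)$. Let $h_{s,s'}(t)=h((t-s)/\ell)-h((t-s')/\ell)$. In rotated coordinates in which $a=(r,r)$, with $r\ge10\ell$, put
\[
f(x)=h_{0,2r}(x_1)\,h_{-r,r}(x_2),\qquad g(x)=h_{-r,r}(x_1)\,h_{0,2r}(x_2).
\]
These are smoothed indicators of two squares whose boundaries meet only at $0$ and $a$, at right angles. The supports of $\nabla f$ and $\nabla g$ intersect only within $K(0,2\ell)\cup K(a,2\ell)$. Let $S_f$ and $S_g$ be the sets of lattice points whose unit squares meet these supports. Then
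\begin{equation}\label{transv}
|n-n'|\ge c\min\{|n|,|n-a|\}-C\ell,\qquad n\in S_f,\ n'\in S_g .
\end{equation}

Define $F=f+\xi\cdot\Pi$ and $G=g+\eta\cdot\Pi$ by \eqref{F}. Using $[\Pi_1,\Pi_2]=\ri B$ we compute
\[
\ri[F,G]=\theta(2-B\theta)J+\zeta\cdot\Pi,
\]
where $J=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$ and $\zeta=(\xi\cdot\nabla)\eta-(\eta\cdot\nabla)\xi$. The operators $PFP$ and $PGP$ are Hilbert--Schmidt, so their commutator has trace zero. With the measure $\nu(\Omega)=\|1_\Omega P\|_2^2$ this gives
\begin{equation}\label{trace}
\int\theta(2-B\theta)J\,d\nu+\Tr(P\,\zeta\cdot\Pi P)=\ri\Tr\big(PFP^\perp GP-PGP^\perp FP\big).
\end{equation}

Consider the left side. The contribution of $K(0,2\ell)$ is bounded independently of $a$. On $K(a,2\ell)$ we have $J\le0$, while $\theta(2-B\theta)$ has constant sign and modulus at least $c|\theta(a)|$. Moreover $|J|\ge c\ell^{-2}$ on $K(a,\ell/2)$. By Lemma \ref{l:dos}(a), the integral over $K(a,2\ell)$ has modulus at least $c(v^2|\theta|)(a)$. On the same disc $|\zeta|\le C\theta(a)^2\ell^{-3}$, so its contribution to the second term is at most
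\[
C\theta(a)^2\ell^{-3}v(a)\sum_{|p-a|\le3\ell}\|P1_p\|_2\|1_pYP\|_2\le C(v^3\theta^2)(a)/\ell .
\]

On the right side insert $\sum_p1_p$ between $PFP^\perp$ and $P^\perp GP$, and likewise in the other term. For both $f$ and $g$ the function $\kappa$ of Lemma \ref{l:comm} is at most $C\Psi/\ell$. So the right side is bounded in modulus by
\[
C\ell^{-2}\sum_{n\in S_f,\,n'\in S_g}e^{-\gamma|n-n'|}(\Theta^8\beta\Psi^2)(n)\le C(\Theta^8\beta\Psi^2)(0)+C(\Theta^8\beta\Psi^2)(a).
\]
Here we used \eqref{transv} and $|\nabla\log(\Theta^8\beta\Psi^2)|\le11/\ell$. Since $\Theta(a)\le2$ for large $|a|$, the bound \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The fields $sV(sx)$, $s^2B(sx)$ satisfy the hypotheses with $s\alpha$ in place of $\alpha$, and their Dirac operator is unitarily equivalent to $sH$. So it suffices to prove $\dist(0,\ess(H))\le3$ when $\alpha=\varepsilon/10$, for one small absolute $\varepsilon$. Suppose that this distance exceeds $3$. We may assume $V\to+\infty$. By Lemmas \ref{l:persson} and \ref{l:modify} we may also assume that \eqref{global} holds. We use the radial gauge at $0$.

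\emph{Reduction to $L$.} For $u\in C_0^\infty(\R^2)$ put $\psi=(d^*u,-Vu)^{\rm T}$, as in \cite[Section 6]{MS}. Then
\[
H\psi=\big([V,d^*]u,\ (\Pi^2+B-V^2)u\big)^{\rm T}.
\]
If $u$ is supported far out, Lemma \ref{l:persson} gives, in $L^2(dx)$,
\[
\|(\Pi^2+B-V^2)u\|\ge(3-2\alpha)\|Vu\| .
\]
Put $v^2=V^2-B+t$ with $t\in[0,1]$. Then $|v^2/V^2-1|\le2\alpha$, and \eqref{S1} and \eqref{S2} follow from \eqref{global} and the last inequality. Also $v\to\infty$ and $B=o(v^2)$.

The form domain of $L$ does not depend on $t$. If $u_t$ lies in it and solves $\Pi^2u_t=(V^2-B+t)u_t$, then $(t-t')\int\overline{u_{t'}}\,u_t\,dx=0$. As $L^2$ is separable, \eqref{S3} fails for at most countably many $t$. Fix $t$ so that it holds.

\emph{A lower bound on $|B|$.} Apply Lemma \ref{l:key} with $\theta=M/v$ and $\Psi=3+M|B|/v$. This $\Psi$ is slow, since $|\nabla\Psi|\le M\varepsilon\Psi$. Suppose $|B(a)|\le v(a)/M$. As $|\nabla\log(\beta/v)|\le3\varepsilon$, on $K(a,2\ell)$ we have
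\[
|B|/v\le(1+M^{-1})e^{6/M^2}-1\le3/(2M).
\]
For large $|a|$, \eqref{key} then gives $Mv(a)\le Cv(a)+C'$. We choose $\varepsilon$ so small that $M\ge2C$. Since $v\to\infty$, such points $a$ form a bounded set. Hence
\[
|B|>v/M\quad\text{and}\quad\beta\le2M|B|\qquad\text{outside a compact set.}
\]

\emph{The contradiction.} Now take a locally Lipschitz $\theta$ which equals $1/B$ outside a compact set. There
\[
|\nabla\theta|\le2M\varepsilon|\theta|\le\frac{|\theta|}\ell,\qquad
v|\nabla\theta|+\frac{v|\theta|}\ell\le\frac{2v}{\ell|B|}\le\frac{4v}{M\beta}.
\]
So Lemma \ref{l:key} applies with $\Psi=4(1+C'e^{-\varepsilon|x|})v/(M\beta)$, where $C'$ is large. For all large $|a|$ we obtain, at the point $a$,
\[
\frac{v^2}{|B|}\le C\Big(\frac{v^2}{M^2\beta}+\frac{v^3}{M^2B^2}\Big)+C'\le\frac CM\,\frac{v^2}{|B|}+C' .
\]
If again $M\ge2C$, then $v^2/|B|$ is bounded near infinity. This contradicts $B=o(v^2)$.
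\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{s:p34}

It remains to treat levels of fixed index. For these we use localized Landau eigenfunctions, as in \cite[Section 7]{MS}. Put $\lambda_k=|V|-\sqrt{2k|B|}$.

\begin{lemma}\label{l:weyl}
Let $k\in\N_0$.
\begin{itemize}
\item[(a)] If \eqref{bigO} holds and $\ess(H)=\emptyset$, then $|\lambda_k|\to\infty$.
\item[(b)] If \eqref{smallo} holds and $0\notin\ess(H)$, then $\liminf|\lambda_k|>0$. Moreover, there is no sequence $|a_j|\to\infty$ with $V(a_j)$ bounded and $B(a_j)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=(1+V^2+|B|)^{1/2}$. Outside a compact set we have $|\nabla V|\le\alpha\mu$ and $|\nabla B|\le\alpha\mu^2$, hence $|\nabla\mu|\le2\alpha\mu$. This holds for some $\alpha$ in case (a) and for every $\alpha>0$ in case (b). Let $|a|$ be large and $b=|B(a)|$. We work in the radial gauge at $a$, with a cutoff $\chi$ equal to $1$ on $K(a,r)$ and supported in $K(a,2r)$.

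The function $\psi=\chi e^{-\ri V(a)x_1}(1,1)^{\rm T}$ satisfies
\begin{equation}\label{plane}
\|H\psi\|\le C\Big(r^{-1}+\sup_{K(a,2r)}\big(|V-V(a)|+r|B|\big)\Big)\|\psi\| .
\end{equation}
If $b>0$, the frozen operator has an eigenvalue of modulus $|\lambda_k(a)|$, with a normalized eigenfunction $\varphi=\sqrt b\,\Phi(\sqrt b(x-a))$. Here $\Phi$ is a Schwartz function depending only on $k$ and on the signs of the fields \cite[Section 7.1.3]{Th}. Take $r=1/\alpha$. On $\supp\chi$, the potentials $V$ and $A$ differ from the frozen ones by at most $C\alpha\mu(a)|x-a|$ and $C\alpha\mu(a)^2|x-a|^2$, respectively. Thus
\begin{equation}\label{landau}
\|H\chi\varphi\|\le|\lambda_k(a)|+C_k\,\alpha\,\mu(a)^2/b,
\end{equation}
and $\|\chi\varphi\|\to1$ as $\sqrt b/\alpha\to\infty$.

(a) Suppose that $\lambda_k(a_j)$ is bounded and $|a_j|\to\infty$. After passing to a subsequence, $b_j=|B(a_j)|$ is bounded or tends to infinity. In the first case $\mu(a_j)$ is bounded, and we use \eqref{plane} with $r=1$. In the second $\mu(a_j)^2/b_j$ is bounded, and we use \eqref{landau}. Either way Lemma \ref{l:persson} gives $\ess(H)\ne\emptyset$.

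(b) Suppose that $V(a_j)$ is bounded and $b_j\to0$. For fixed $r$ the supremum in \eqref{plane} tends to zero. Letting $r\to\infty$ gives $0\in\ess(H)$, so no such sequence exists. If now $\lambda_k(a_j)\to0$, it follows that $\liminf b_j>0$. Then $\mu(a_j)^2/b_j$ is bounded for large $j$, and \eqref{landau} with $\alpha\to0$ again gives $0\in\ess(H)$.
\end{proof}

Assume that each $\lambda_k$ is nonzero near infinity. By continuity each has a constant sign there. If all are positive, then $B=o(V^2)$. Otherwise let $k\ge1$ be the first index with $\lambda_k<0$. Then
\begin{equation}\label{between}
\varrho=\min\{|\lambda_{k-1}|,|\lambda_k|\}\quad\text{near infinity.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\varrho\to\infty$. As in Section \ref{s:p1}, there is $k$ such that $|V|+\varrho\le\sqrt{2(k+1)|B|}$ near infinity. So $1+|V|=O(|B|)$, and \eqref{bigO} gives $\nabla B=O(B)$. Theorem \ref{t1}(i) applies with $W=|B|^{1/2}$.

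Conversely, let $\ess(H)=\emptyset$. By Lemma \ref{l:weyl}(a), $|\lambda_k|\to\infty$ for every $k$; in particular $|V|\to\infty$. Theorem \ref{t2}, with a large $\alpha$, excludes $B=o(V^2)$. Hence \eqref{between} holds, and $\varrho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The hypothesis is invariant under $V\mapsto V-E$, so it suffices to consider the energy $0$. Note that $0\notin\Lambda_\infty$ if and only if $\liminf\varrho>0$.

If $\liminf\varrho>0$, then $1+|V|=O(|B|)$ as above, and so $\nabla B=o(B)$. Thus \eqref{gap} holds with a fixed $g>0$ and arbitrarily small $\alpha$. Hence $0\notin\ess(H)$.

Conversely, let $0\notin\ess(H)$. By Lemma \ref{l:weyl}(b), $\liminf|\lambda_k|>0$ for every $k$. Suppose that $B=o(V^2)$. The second assertion of Lemma \ref{l:weyl}(b) then forces $|V|\to\infty$. Theorem \ref{t2} applies with every $\alpha>0$ and gives $0\in\ess(H)$, a contradiction. So \eqref{between} holds, and $\liminf\varrho>0$.
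\end{proof}

\appendix

\section{Two counterexamples}

\begin{example}\label{e:A}
\emph{There is $V\to\infty$ with $|\nabla V|\le V^2$ such that $0\in\ess(H)$ for $B=\frac23V^2$.} For these fields $\varrho=(2/\sqrt3-1)V$.

On the unit disc put $z=x_1+\ri x_2$ and $q=1-|z|^2$, and consider the model
\[
V=2\sqrt3/q,\qquad A=4x^\perp/q,\qquad B=8/q^2=\tfrac23V^2 .
\]
Here $d=-2\ri(\partial_{\bar z}+2z/q)$ and $d^*=-2\ri(\partial_z-2\bar z/q)$. Since $d^*q=6\ri\bar z$ and $d(\bar zq)=-2\ri$, the spinor $\psi=q\,(-\sqrt3\,\ri\bar z,1)^{\rm T}$ solves $(D_A+V)\psi=0$. Cutting it off in the layer $s\le q\le2s$ produces an error of norm $O(\sqrt s)$.

Let $a_j=(3j,0)$, and define $V$ on $\R^2$ by
\[
\frac1{V(x)}=\max\Big\{e^{-|x|},\ \sup_{j\ge1}\frac{q(j(x-a_j))}{2\sqrt3\,j}\Big\}.
\]
Then $1/V$ is $1$-Lipschitz and tends to zero. On the disc where $q(j(x-a_j))\ge s_j:=2\sqrt3\,je^{1-3j}$, the fields are those of the model rescaled by $1/j$. We obtain normalized functions $\psi_j$, supported in $K(a_j,1/j)$, with $\|H\psi_j\|\le Cj\sqrt{s_j}\to0$.
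\end{example}

\begin{example}\label{e:B}
Let $\omega\ge1$ be smooth on $[0,\infty)$, with $0\le\omega'\le1$, $\omega(t)\to\infty$ and $\omega(t)=o(t)$. \emph{For $V=|x|$ there is a field with $\nabla B=O(\omega(|x|)^2B)$ such that $\ess(H)=\emptyset$ and $\liminf\varrho=0$.}

The field $B_1=\frac12(|x|+\omega(|x|))^2$ gives a compact resolvent by Theorem \ref{t1}. Let $a_j=(3j,0)$ and $1/s_j=B_1(a_j)-\frac12|a_j|^2=O(\omega(|a_j|)|a_j|)$. Choose $G\in C_0^\infty(K(0,1),\R^2)$ with $\curl G(0)=1$, and subtract $\sum_jG((x-a_j)/s_j)$ from the vector potential. This perturbation is bounded, so the resolvent stays compact. The new field satisfies $B/B_1\to1$ and the stated gradient bound. Finally $2B(a_j)=V(a_j)^2$, so $\varrho(a_j)=0$.
\end{example}

\section{Auxiliary lemmas}

The first lemma is the usual Persson--Zhislin principle.

\begin{lemma}\label{l:persson}
With the convention $\dist(0,\emptyset)=\infty$,
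\[
\dist(0,\ess(H))=\lim_{R\to\infty}\inf\big\{\|H\psi\|:\psi\in C_0^\infty(\{|x|>R\},\C^2),\ \|\psi\|=1\big\}.
\]
Compactly supported $H^1$ functions may be used instead of smooth ones. The distance does not change if $V$ and $B$ are modified continuously on a compact set.
\end{lemma}

\begin{proof}
Normalized functions whose supports escape to infinity converge weakly to zero. Spectral projections onto compact intervals disjoint from $\ess(H)$ have finite rank. This proves ``$\le$''.

For $\lambda\in\ess(H)$ take a weakly null Weyl sequence in $C_0^\infty$. It is bounded in $H^1_{\rm loc}$ by ellipticity, so it tends to zero in $L^2_{\rm loc}$. It therefore remains a Weyl sequence when a fixed disc is cut out. This proves ``$\ge$''.

The second assertion follows by density. For the third, note that a compactly supported continuous field has a continuous vector potential of order $O(1/|x|)$.
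\end{proof}

\begin{lemma}\label{l:modify}
Assume the hypotheses of Theorem \ref{t2}, with $\alpha\le1$ and $V\to+\infty$. After a modification on a compact set, $V$ and $B$ are locally Lipschitz and satisfy, on all of $\R^2$,
\begin{equation}\label{global}
V\ge1/\alpha,\quad|B|\le\alpha V^2,\quad|\nabla V|\le2\alpha V,\quad|\nabla B|\le2\alpha(V+|B|).
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ so that the hypotheses and the first two inequalities hold on $\{|x|\ge R\}$. Any two points of this set are joined within it by a path at most twice as long as their distance. So $\log V$ is $2\alpha$-Lipschitz there. Extend it to the plane with the same Lipschitz constant and the same lower bound.

Put $h=(e^{2\alpha(|x|-R)}-1)_+$, so that $|\nabla h|\le2\alpha(1+h)$. Replace $B$ by $\max\{-h,\min\{B,h\}\}$. This field satisfies \eqref{global}. It agrees with $B$ near infinity, because $B=o(V^2)=o(e^{2\alpha|x|})$.
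\end{proof}

\end{document}
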